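\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\s}{{\cal S}}
\newcommand{\h}{{\cal H}}
\newcommand{\A}{{\cal A}}
\newcommand{\U}{{\cal U}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\begin{document}

\title{On the universality problem for bosons with linear drives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Hamiltonians on $L^2(\R^n)$, used together with phase space displacements and nothing else, generate a dense subgroup of the unitary group. For an arbitrary family of Hamiltonians that are essentially self-adjoint on the Schwartz space there are exactly two obstructions. Either the family preserves the von Neumann algebra of the displacements along a closed subgroup of phase space, or a cubic phase gate makes it quadratic. For polynomial Hamiltonians the first obstruction means that the Hessians have a common invariant subspace.
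\end{abstract}

\section{Introduction}

In 1999 Lloyd and Braunstein \cite{LB} argued that the quadratic Hamiltonians of $n$ bosonic modes, together with any one polynomial Hamiltonian of higher degree, suffice for universal quantum computation. Their argument concerns the Lie algebra generated; see also \cite{WTL}. Arzani, Booth and Chabaud \cite{ABC} later proved that the polynomial Hamiltonians, taken all together, generate a strongly dense group of unitaries. They also pointed out that the reduction to few generators lacked a proof.

It is a strong assumption that every quadratic Hamiltonian is available. Often the only thing one can vary is a linear drive, which displaces the system in phase space, while the rest of the Hamiltonian is fixed by the device. This raises the problem: \emph{which Hamiltonians are universal with the help of displacements alone?} The harmonic oscillator is not \cite{MR}. Positive answers are known for number-selective phases \cite{Kr}, for one Kerr mode \cite{Y}, and for a Kerr mode with passive linear optics \cite{GHA}. There are general sufficient conditions based on nonresonant spectra \cite{BCCS,Ke}, and criteria for a bosonic Lie algebra to be finite-dimensional \cite{HZB}. In classical mechanics, Gotay \cite{Go} studied the maximal Lie algebras of polynomials on $\R^2$ containing the linear functions. We know of no earlier necessary and sufficient condition for universality.

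In this paper we solve the problem for every $n$ and every family of Hamiltonians which are essentially self-adjoint (``e.s.a.'') on the Schwartz space. They need not be polynomial or semibounded, and nothing is assumed about their spectra. Theorem~\ref{thm:main} says that only two things can prevent universality. One is an invariant algebra of displacements. This covers decoupled modes, classical subsystems and lattice symmetries at once. The other is that the Hamiltonians become quadratic after conjugation by a cubic phase gate. For polynomials the criterion reduces to linear algebra (Theorem~\ref{thm:poly}). It shows that universality can hold even when the Lie algebra generated is far from containing all polynomials.

Several of our tools are borrowed. We lower degrees by bracketing with positions and momenta, as in \cite{Go}. We use Werner's harmonic analysis on phase space \cite{We} and an identity from Herstein's theory of Lie ideals \cite{He}. The computation with cubic forms in Section~\ref{sec:poly} is due to Baues and Cort\'es \cite{BC}.

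\section{Background}

Write $L^2=L^2(\R^n)$, let $\s$ be the Schwartz space, and give the unitary group $\U$ of $L^2$ the strong operator topology. Let $V$ be the real span of the operators $q_1,\dots,q_n,p_1,\dots,p_n$. Its symplectic form is defined by $[v,w]=i\omega(v,w)$. The \emph{displacements} are the unitaries $W(v)=e^{iv}$. With $\alpha_vA=W(v)AW(-v)$ we have
\begin{equation}\label{eq:weyl}
\begin{gathered}
\alpha_vW(\xi)=e^{-i\omega(v,\xi)}W(\xi),\\
[W(\xi),W(\eta)]=-2i\sin\big(\tfrac12\omega(\xi,\eta)\big)W(\xi+\eta).
\end{gathered}
\end{equation}
Linear symplectic changes of coordinates are implemented by unitaries preserving $\s$, and we make them freely.

The \emph{Weyl algebra} $\A$ is the complex algebra generated by $V$, and $\A^2$ denotes its elements of degree at most two. Weyl ordering identifies $\A$ with the polynomials on phase space, and the maps $i\,\ad v$ with the constant vector fields. For a subspace $U\subset V$, the unital subalgebra $\A(U)$ generated by $U$ is therefore the commutant in $\A$ of the symplectic complement $U^\perp$.

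For a subgroup $\Lambda\subset V$ put
\[\Lambda^\circ=\{\mu\in V\mid \omega(\Lambda,\mu)\subset2\pi\Z\},\qquad M_\Lambda=W(\Lambda)''.\]
If $\Lambda$ is closed then $\Lambda^{\circ\circ}=\Lambda$. We call a closed subgroup or a subspace \emph{proper} if it is neither $\{0\}$ nor $V$.

Every continuous operator $A:\s\to\s'$ has a unique expansion
\[A=\int_V\hat A(\xi)W(\xi)\,d\xi\]
with $\hat A$ a tempered distribution \cite{Fo}. The map $\alpha_v$ multiplies $\hat A$ by $e^{-i\omega(v,\cdot)}$. Moreover $\supp\hat A\subset\{0\}$ iff $A\in\A$.

\begin{lem}\label{lem:synth}
Let $A$ be a bounded operator and $\Lambda$ a closed subgroup.
\begin{enumerate}
\item[(i)] $A\in M_\Lambda$ iff $A$ commutes with $W(\Lambda^\circ)$ iff $\supp\hat A\subset\Lambda$.
\item[(ii)] If $\supp\hat A\subset\Lambda\cup\Lambda^\circ$, then $(\alpha_\lambda-1)(\alpha_\mu-1)A=0$ for all $\lambda\in\Lambda$ and $\mu\in\Lambda^\circ$.
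\end{enumerate}
\end{lem}

\pf A finite union $E$ of closed subgroups is a set of spectral synthesis \cite[\S7.5]{Ru}. Thus a bounded continuous function with spectrum in $E$ is annihilated by every finite measure whose Fourier transform vanishes on $E$. Apply this to the functions $v\mapsto\langle\phi,(\alpha_vA)\psi\rangle$ with $\phi,\psi\in\s$. It gives (ii), and shows that the third condition in (i) implies the second. The first implies the second, and the second the third, by (\ref{eq:weyl}).

Finally suppose $\supp\hat A\subset\Lambda$, and let $\Lambda_0$ be the identity component of $\Lambda$. The operator $A$ is a weak limit of averages $\int\chi(v)\,\alpha_vA\,dv$ with $\hat\chi\in C_c^\infty$. By a partition of unity, each average is a finite sum of operators $W(\lambda)A'$ with $\lambda\in\Lambda$, $A'$ bounded and $\supp\hat A'\subset\Lambda_0$. Such an $A'$ commutes with $W(\Lambda_0^\perp)$. In suitable coordinates $\Lambda_0$ is spanned by $q_1,\dots,q_k,p_1,\dots,p_l$ with $l\le k$. Then $A'\in M_{\Lambda_0}$, because $L^\infty$ is maximal abelian. \qed

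We now say what it means to be universal.

\begin{defn}
A \emph{Hamiltonian} is a self-adjoint operator whose domain contains $\s$. It is \emph{regular} if it is e.s.a.\ on $\s$. Given a set $\h$ of Hamiltonians, let $K$ be the closed subgroup of $\U$ generated by the displacements and the operators $e^{itH}$, $H\in\h$, $t\in\R$. The set $\h$ is \emph{universal} if $K=\U$.
\end{defn}

By the Weyl relations, $K$ always contains the scalars of modulus one.

\section{The Two Obstructions}

\begin{defn}
The set $\h$ is \emph{imprimitive} if there is a proper closed subgroup $\Lambda$ such that $e^{itH}M_\Lambda e^{-itH}=M_\Lambda$ for all $H\in\h$ and $t\in\R$. It is \emph{gauge quadratic} if there are an isotropic subspace $Y$ and a hermitian $C\in\A(Y)$ of degree at most three such that, on $\s$, $e^{iC}He^{-iC}\in\A^2$ for all $H\in\h$.
\end{defn}

When $\Lambda$ is a symplectic subspace, imprimitivity says that two groups of modes are decoupled. When it is an isotropic subspace, some commuting quadratures evolve autonomously, as in \cite{TC}. Lattices occur as well: $p^2+\cos q$ commutes with $e^{2\pi ip}$, and $\cos q+\cos\theta p$ lies in $M_{\Z q+\Z\theta p}$. The operator $(p+q^2)^2+q^2$ is gauge quadratic, with $C=q^3/3$.

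\begin{prop}\label{prop:nec}
If $\h$ is imprimitive or gauge quadratic, it is not universal.
\end{prop}

\pf In the first case $K$ normalizes $M_\Lambda$, which is neither $\C$ nor $B(L^2)$. Such an algebra is not normalized by all of $\U$.

In the second case $e^{iC}Ve^{-iC}\subset\A^2$ too. So $e^{iC}Ke^{-iC}$ lies in the closed group generated by quadratic Hamiltonians. That group maps a Gaussian only to states with nonnegative Wigner function, so it is not $\U$. \qed

Our main result is the converse.

\begin{thm}[Universality Theorem]\label{thm:main}
A set of regular Hamiltonians is universal if and only if it is neither imprimitive nor gauge quadratic.
\end{thm}

The proof occupies the next three sections and is completed in Section~\ref{sec:end}. Regularity will be assumed only where this is stated.

\section{The Tangent Algebra}

Let $K$ act diagonally on $(L^2)^r$, and put $d(\Phi,\Psi)=\inf_{k\in K}\|\Phi-k\Psi\|$. This is a pseudometric. Let $\el$ be the set of symmetric operators $A:\s\to L^2$ such that
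\[d(\Psi+itA\Psi,\Psi)=o(t)\quad(t\to0)\qquad\mbox{for all $r$ and all }\Psi\in\s^r.\]
These operators are continuous, by the closed graph theorem. Clearly $\el$ contains $1$, $V$ and $\h$, and is invariant under each $\alpha_v$. Put $\g=\el+i\el$.

\begin{lem}\label{lem:tan}
\begin{enumerate}
\item[(i)] $\el$ is a real vector space, closed under pointwise limits on $\s$.
\item[(ii)] If $A\in\el$ is e.s.a.\ on $\s$, then $e^{itA}\in K$ for all $t$.
\item[(iii)] If $A,B\in\el$ preserve $\s$, then $i[A,B]\in\el$.
\end{enumerate}
\end{lem}

\pf (i) Only additivity is not immediate. Let $A,B\in\el$ and $\Psi\in\s^r$, and choose $\Phi\in\s^r$ with $\|\Phi-A\Psi\|<\epsilon$. Then $d(\Psi+it\Phi,\Psi)\le\epsilon|t|+o(t)$. The definition, applied to $B$ and the tuple $(\Psi,\Phi)$, gives $k_t\in K$ with
\[k_t(\Psi+it\Phi)=\Psi+it\Phi+itB\Psi+o(t).\]
Hence $d(\Psi+it(A+B)\Psi,\Psi)\le2\epsilon|t|+o(t)$.

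(ii) Let $\gamma$ be a continuous piecewise polynomial path in $\s^r$, and let $A\in\el$. The function $d(\gamma(t),\gamma(0))$ is locally Lipschitz. Its upper right derivative is at most $\|\gamma'-iA\gamma\|$. Therefore
\begin{equation}\label{eq:path}
d(\gamma(T),\gamma(0))\le\int_0^T\|\gamma'(t)-iA\gamma(t)\|\,dt .
\end{equation}
Now let $A$ be e.s.a. The path $e^{itA}\Psi$ is $C^1$ in norm and continuous in the graph norm. Take an inscribed polygon of small mesh, and move its vertices slightly, in the graph norm, into $\s^r$. This makes the right side of (\ref{eq:path}) arbitrarily small. So $d(e^{iTA}\Psi,\Psi)=0$ for all tuples $\Psi$, which means that $e^{iTA}\in K$.

(iii) Let $F$ be the finite set obtained by applying the words of length at most two in $A,B$ to the components of $\Psi$. Apply (\ref{eq:path}) to a Taylor polynomial. It gives $a_t\in K$ with
\[a_t\psi=(1+itA-\tfrac12t^2A^2)\psi+O(t^3)\qquad(\psi\in F).\]
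Choose $b_t$ likewise for $B$. Unitaries preserve the size of the errors, so
\[a_tb_ta_{-t}b_{-t}\Psi=\Psi-t^2[A,B]\Psi+O(t^3).\]
Exchanging $A$ and $B$ gives the opposite sign. \qed

Define the \emph{frequency set}
\[\Sigma=\{\xi\in V\mid W(\xi)\in\g\}.\]
It is closed and symmetric, and contains $0$.

\begin{lem}\label{lem:freq}
If $A\in\el$, then $\supp\hat A\subset\Sigma$.
\end{lem}

\pf Let $\xi\notin\Sigma$. One of the operators $\cos\xi$, $\sin\xi$ is not in $\el$. By Lemma~\ref{lem:tan}(i) and the Hahn--Banach theorem, it is separated from $\el$ by a functional
\[F(B)=2\,{\rm Re}\sum_{j=1}^r\langle\phi_j,B\psi_j\rangle,\qquad\phi_j\in L^2,\ \psi_j\in\s,\]
which vanishes on $\el$. Put
\[\rho(\eta)=F(\cos\eta)+iF(\sin\eta)=\sum_j\big(\langle\phi_j,W(\eta)\psi_j\rangle+\langle\psi_j,W(\eta)\phi_j\rangle\big).\]
Since $\psi_j\in\s$, this function is smooth with polynomially bounded derivatives. Also $\rho(\xi)\ne0$.

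The function $v\mapsto F(\alpha_vA)$ is the symplectic Fourier transform of $\rho\hat A$. For $\phi_j\in\s$ this is the definition of $\hat A$, and the general case follows by continuity in $\phi_j$. But $\alpha_vA\in\el$, so the function is zero. Hence $\rho\hat A=0$, and $\hat A$ vanishes near $\xi$. \qed

There are now two cases, according to whether or not $\Sigma=\{0\}$.

\section{The Case of Nonzero Frequencies}

\begin{prop}\label{prop:bdd}
If $\Sigma\ne\{0\}$, then $\h$ is universal or imprimitive.
\end{prop}

The proof rests on a lemma about subsets of $V$.

\begin{lem}\label{lem:comb}
Let $\Sigma\ni0$ be a closed symmetric set which generates a dense subgroup of $V$. Suppose that
\begin{equation}\label{eq:add}
\xi,\eta\in\Sigma\ \mbox{ and }\ \omega(\xi,\eta)\notin2\pi\Z\quad\Longrightarrow\quad\xi+\eta\in\Sigma.
\end{equation}
Then there is a closed subgroup $\Lambda\ne\{0\}$ with $\Lambda\subset\Sigma\subset\Lambda\cup\Lambda^\circ$ and $\Lambda\cap\Lambda^\circ=\{0\}$.
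\end{lem}

\pf The values of $\omega$ on $\Sigma\times\Sigma$ cannot all have order at most four in $\R/2\pi\Z$. Otherwise $12\,\omega(V,V)\subset2\pi\Z$, by density. Choose $\xi_0,\eta_0\in\Sigma$ such that $\theta=\omega(\xi_0,\eta_0)$ has order at least five, possibly infinite. Put $\Delta=\Z\xi_0+\Z\eta_0$.

Repeated use of (\ref{eq:add}) gives $a\xi_0+\eta_0\in\Sigma$ for all $a\in\Z$. If $a\theta\notin2\pi\Z$, it then gives $a\xi_0+b\eta_0\in\Sigma$ for all $b\in\Z$. By symmetry,
\begin{equation}\label{eq:seed}
\Delta\setminus\Delta^\circ\subset\Sigma.
\end{equation}

We shall count by natural density in the cosets of $\Delta\cong\Z^2$. In each coset, the points of $\Delta^\circ$ have density at most $\frac1{25}$. The points $y$ with $2y\in\Delta^\circ$ have density at most $\frac4{25}$. Define
\[\Lambda=\{\gamma\in V\mid(\gamma+\Delta)\setminus\Delta^\circ\subset\Sigma\}.\]
This set is closed, symmetric and $\Delta$-periodic. It contains $\Delta$, and $\Lambda\setminus\Delta^\circ\subset\Sigma$.

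\medskip
(\emph{a}) \emph{$\Sigma\setminus\Delta^\circ\subset\Lambda$.} Let $\xi\in\Sigma\setminus\Delta^\circ$. For $y\in\xi+\Delta$, let $o(y)$ be the order of the character $e^{i\omega(y,\cdot)}$ of $\Delta$. Call $y,y'\in\xi+\Delta$ adjacent if $\omega(y,y')\notin2\pi\Z$ and $y'-y\notin\Delta^\circ$. By (\ref{eq:add}) and (\ref{eq:seed}), a point adjacent to a point of $\Sigma$ is in $\Sigma$.

The points not adjacent to $y$ have density at most $1/o(y)+\frac1{25}$. Since $\frac12+\frac1{25}+\frac4{25}<1$, the point $\xi$ has a neighbour $y_1$ with $o(y_1)\ge3$. Since $\frac12+\frac13+\frac2{25}<1$, every $y\notin\Delta^\circ$ in the coset has a neighbour in common with $y_1$. So all such $y$ lie in $\Sigma$.

\medskip
(\emph{b}) \emph{$\Lambda$ is a group.} Let $\gamma,\gamma'\in\Lambda$. Move $\gamma$ by an element of $\Delta$ so that $\gamma\notin\Delta^\circ$. Since $\frac12+\frac2{25}<1$, we can then move $\gamma'$ so that
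\[\gamma'\notin\Delta^\circ,\qquad\gamma+\gamma'\notin\Delta^\circ,\qquad\omega(\gamma,\gamma')\notin2\pi\Z.\]
Now $\gamma+\gamma'\in\Sigma\setminus\Delta^\circ\subset\Lambda$.

\medskip
(\emph{c}) \emph{$\Sigma\subset\Lambda\cup\Lambda^\circ$.} By (\emph{a}) we need only consider $\zeta\in\Sigma\cap\Delta^\circ$. If $\zeta\notin\Lambda^\circ$, choose $\gamma\in\Lambda$ with $\omega(\zeta,\gamma)\notin2\pi\Z$. Moving $\gamma$ by an element of $\Delta$, we may assume that $\gamma\notin\Delta^\circ$. Then $\zeta+\gamma\in\Sigma\setminus\Delta^\circ\subset\Lambda$, and so $\zeta\in\Lambda$.

\medskip
By (\emph{c}), an element of $\Lambda\cap\Lambda^\circ$ pairs into $2\pi\Z$ with $\Sigma$, hence with $V$. So it is zero. Finally, let $0\ne\zeta\in\Lambda\cap\Delta^\circ$. Then $\zeta\notin\Lambda^\circ$, and we choose $\gamma$ as in (\emph{c}). Both $\gamma$ and $\zeta-\gamma$ lie in $\Lambda\setminus\Delta^\circ\subset\Sigma$, so $\zeta\in\Sigma$ by (\ref{eq:add}). Thus $\Lambda\subset\Sigma$. \qed

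\noindent{\it Proof of Proposition \ref{prop:bdd}.} By Lemma~\ref{lem:tan}(ii), the bounded elements of $\el$ are exactly the bounded self-adjoint $A$ with $e^{itA}\in K$ for all $t$. Let $\B$ be their complex span. It is invariant under conjugation by $K$. It is weakly closed, by Lemma~\ref{lem:tan}(i) and convexity. Differentiating $e^{itA}Be^{-itA}$ shows that it is a Lie algebra. Since $\Sigma=\{\xi\mid W(\xi)\in\B\}$, formula (\ref{eq:weyl}) gives (\ref{eq:add}).

Let $\Gamma$ be the closed subgroup generated by $\Sigma$. Lemmas~\ref{lem:synth} and~\ref{lem:freq} give $\B''=M_\Gamma$, so $K$ normalizes $M_\Gamma$. If $\Gamma\ne V$, then $\h$ is imprimitive.

Suppose $\Gamma=V$. Take $\Lambda$ from Lemma~\ref{lem:comb} and put $M=M_\Lambda$. Then $M\subset\B$. If $\Lambda=V$, every bounded self-adjoint operator lies in $\el$, and $K=\U$. It remains to show that otherwise each $e^{itH}$, $H\in\h$, normalizes $M$.

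By Lemma~\ref{lem:synth}(i), $M$ is a factor. For $A\in\B$ and $\lambda\in\Lambda$, Lemma~\ref{lem:synth}(ii) shows that $[W(\lambda),A]=(\alpha_\lambda A-A)W(\lambda)$ commutes with $W(\Lambda^\circ)$. So it lies in $M$, and $M$ is a Lie ideal of $\B$. Hence so is $M_t=e^{itH}Me^{-itH}$. The von Neumann algebra $P=M\cap M_t$ therefore contains $[M,M_t]$, and is a Lie ideal of $M$.

Choose $\lambda,\lambda'\in\Lambda$ with $\omega(\lambda,\lambda')\notin2\pi\Z$. By (\ref{eq:weyl}), the noncommuting operators $W(\lambda)$ and $W(\lambda')$ are commutators $[x,y]$ and $[x',y']$ of elements of $M$. Replace $y,y'$ by their conjugates under $e^{itH}$. The resulting commutators lie in $P$. By strong continuity they still fail to commute when $|t|$ is small.

For such $t$, take $a,b\in P$ with $c=[a,b]\ne0$. For all $x,y\in M$,
\[xc=[xa,b]-[x,b]a\in P,\qquad xcy=[xc,y]+yxc\in P.\]
So $P$ contains a nonzero two-sided ideal of the factor $M$, and $P=M$. Thus $M\subset M_t$ for all small $t$ of either sign. It follows that $M_t=M$ for all $t$. \qed

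\section{The Polynomial Case}\label{sec:poly}

If $\Sigma=\{0\}$, then $\g\subset\A$ by Lemma~\ref{lem:freq}, and $\g$ is a Lie algebra by Lemma~\ref{lem:tan}(iii). The next result is purely algebraic.

\begin{prop}\label{prop:tri}
Let $\g$ be any $*$-invariant complex Lie subalgebra of $\A$ which contains $V$. Then at least one of the following holds.
\begin{enumerate}
\item[(A)] There is a proper subspace $U\subset V$ with $[\g,U]\subset\A(U)$.
\item[(B)] There are an isotropic subspace $Y$ and a hermitian $C\in\A(Y)$ of degree at most three with $e^{iC}\g e^{-iC}\subset\A^2$.
\item[(C)] There is a nonzero $z\in V_\C$ with $[z,z^*]=0$ and $z^k\in\g$ for all $k$.
\end{enumerate}
\end{prop}

\pf We first show that (A) or (C) holds when $\dim\g=\infty$.

Send a linear functional $\varphi$ on $\A$ to the series $\varphi(e^\xi)=\sum\varphi(\xi^k)/k!$, $\xi\in V_\C$. This identifies the dual of $\A$ with the ring ${\cal O}$ of formal power series on $V_\C$. The transpose of $\ad w$ is multiplication by $i\omega(w,\cdot)$. The annihilator $I$ of $\g$ is stable under these maps and is adically closed, so it is an ideal of ${\cal O}$.

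A \emph{point} will mean a $V_\C$-valued formal power series $\zeta$ in finitely many variables, without constant term, on which $I$ vanishes. Equivalently, all the coefficients of $e^\zeta$ lie in $\g$. An \emph{arc} is a point in one variable. By the curve selection lemma for complete local rings, an element of ${\cal O}$ which vanishes on every arc has a power in $I$. We have
\[[e^\zeta,e^\eta]=2i\sin\big(\tfrac12\omega(\zeta,\eta)\big)e^{\zeta+\eta}.\]
Power series rings are domains, so
\begin{equation}\label{eq:pts}
\mbox{if $\zeta,\eta$ are points and $\omega(\zeta,\eta)\ne0$, then $\zeta+\eta$ is a point.}
\end{equation}

(\emph{i}) \emph{There are arcs with $\omega(\xi(s),\eta(t))\ne0$.} By (\ref{eq:pts}) and induction, $\eta(t)+\xi(s_1)+\dots+\xi(s_m)$ is a point. (The pairing needed at each step is nonzero, as one sees by setting the earlier $s_j$ equal to zero.) Put $t=0$ and $s_j=s$. We find that $m\xi(s)$ is an arc for every $m\ge1$.

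Each coefficient of $e^{m\xi(s)}$ is a polynomial in $m$. Hence the coefficients of every power $\xi(s)^k$ lie in $\g$. In particular $z^k\in\g$, where $z$ is the lowest nonzero coefficient of $\xi$. If $[z,z^*]=0$, we have (C). If not, $sz+tz^*$ is a point by (\ref{eq:pts}), and (C) holds for $z+z^*$.

\medskip
(\emph{ii}) \emph{There are no such arcs.} The coefficients of all arcs then span an isotropic $*$-invariant subspace $U_\C$. We may take $U$ to be spanned by $q_1,\dots,q_k$. Let $\deg$ denote the degree in the \emph{remaining} $2n-k$ variables. For $w\in U^\perp$, the form $\omega(w,\cdot)$ vanishes on all arcs, so it has a power in $I$. It follows that $\deg$ is bounded on $\g$. As $\dim\g=\infty$, we have $k\ge1$.

Let $f\in\g$, and consider the algebra homomorphism $\tau=e^{t\,\ad f}:\A\to\A[[t]]$. For a nonzero arc $\xi$ put
\[G=\tau\big(e^{\xi(s)}\big),\qquad F=\tau\big(\xi'(s)\big).\]
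The coefficients of $G$ lie in $\g$, so their degrees are bounded. Each coefficient of $\xi(s)=\log e^{\xi(s)}$ is a polynomial in finitely many coefficients of $e^{\xi(s)}$. So $\tau(u)$ has bounded degree for every $u\in U_\C$, and hence so does $F$.

The coefficients of $\xi$ commute, so $\partial_sG=GF$. The graded algebra associated with $\deg$ is a polynomial ring. Therefore $\deg$ is additive on nonzero series of bounded degree, and
\[\deg G+\deg F=\deg\partial_sG\le\deg G.\]
Thus $\deg F=0$. The coefficient of $t$ in $F$ is $[f,\xi'(s)]$. So $[f,U]\subset\A(U)$, which is (A).

\medskip
Now suppose that $\dim\g<\infty$ and that (A) fails. We prove (B). Let $\el$ be the hermitian part of $\g$, with bracket $i[\,\cdot\,,\cdot\,]$.

We claim that every ideal $J$ of $\el$ which strictly contains $\R1$ generates $\A$. The algebra ${\cal B}$ generated by $J$ is stable under $*$ and under $\ad\g$. Put $U={\cal B}\cap V$. Suppose that ${\cal B}\ne\A(U)$, and take $b\in{\cal B}\setminus\A(U)$ of least degree. All first derivatives of $b$ lie in $\A(U)$. So $b$ differs from an element of $\A(U)$ by an element of ${\cal B}\cap V_\C=U_\C$, which is absurd. Thus ${\cal B}=\A(U)$. Since $U\neq\{0\}$ and (A) fails, $U=V$.

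Central extensions of semisimple Lie algebras split, whereas $1$ is a bracket in $\el$. So $\el/\R1$ is not semisimple. It has a nonzero abelian ideal, whose preimage we call $J$. The centre of $J$ is an ideal of $\el$ which generates a commutative algebra. By the claim, it is $\R1$. Hence $J=\R1\oplus E$ is a Heisenberg algebra which generates $\A$. In other words, $\A$ is also the Weyl algebra of $E$. Comparing Gelfand--Kirillov dimensions gives $\dim E=2n$.

Use degrees and Weyl ordering with respect to $E$. Since $[\g,E]\subset J_\C$, every element of $\g$ has degree at most two. In particular each $v\in V$ splits into homogeneous parts, $v=c(v)+\ell(v)+Q(v)$. The relation $[v,w]=i\omega(v,w)$ becomes
\begin{equation}\label{eq:three}
\begin{gathered}
[\ell(v),\ell(w)]=i\omega(v,w),\qquad[Q(v),Q(w)]=0,\\
[Q(v),\ell(w)]=[Q(w),\ell(v)].
\end{gathered}
\end{equation}
So $\ell:V\to E$ is a symplectic isomorphism.

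Define a product on $V$ by $\ell(v\cdot w)=i[Q(v),\ell(w)]$. By (\ref{eq:three}) it is commutative and associative. Multiplication operators are infinitesimally symplectic, so $\omega(u\cdot v,w)$ is totally symmetric. Hence
\[\omega(u\cdot v,w\cdot x)=-\omega(u\cdot v\cdot w,x)\]
is totally symmetric too. But it changes sign when the two pairs are exchanged, so it vanishes. Thus the products span an isotropic subspace $Y$. For $w\in Y^\perp$ we have $\omega(w\cdot u,v)=\omega(u\cdot v,w)=0$, and so $Q(w)=0$. In particular $\ell(Y)\subset Y+\R1$.

By the last relation in (\ref{eq:three}) and the Poincar\'e lemma, there is a hermitian homogeneous cubic $C$ with $i[C,\ell(v)]=Q(v)$ for all $v$. It commutes with $\ell(Y^\perp)$, so it is a polynomial in $\ell(Y)$. Then $C$ commutes with every $Q(v)$, and
\[e^{iC}\ell(v)e^{-iC}=\ell(v)+Q(v)=v-c(v).\]
Conjugation by $e^{iC}$ therefore carries $J$ onto $\R1+V$, and $\g$ into $\A^2$. \qed

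We return to the tangent algebra of $K$, and interpret (C) and (A).

\begin{lem}\label{lem:runge}
If $\g$ satisfies {\rm(C)}, then $\Sigma\ne\{0\}$.
\end{lem}

\pf After rescaling and a change of coordinates, $z=q_1$ or $z=q_1+iq_2$. For every complex polynomial $P$, the multiplication operator ${\rm Re}\,P(z)$ lies in $\el$ and is e.s.a.\ on $\s$. So it generates a subgroup of $K$.

There are polynomials with ${\rm Re}\,P_m(z)\to\cos q_1$ almost everywhere. In the first case this is Weierstrass's theorem. In the second, cover $[-m,m]^2$, up to area $2^{-m}$, by finitely many disjoint closed squares of side less than $1/m$. Then use Runge's theorem to approximate a suitable constant on each square.

By dominated convergence, $e^{it\cos q_1}\in K$. So $\cos q_1\in\el$, and $q_1\in\Sigma$ by Lemma~\ref{lem:freq}. \qed

Let $H\in\A$ be hermitian. Its \emph{Hessian matrices} are the maps $A_x\in{\rm sp}(V)$, one for each point $x$ of phase space, such that $\omega(A_xu,w)$ is the value at $x$ of the Weyl symbol of $[[H,u],w]$. The condition $[H,U]\subset\A(U)$ says exactly that they all preserve $U$. Call a set of polynomial Hamiltonians \emph{reducible} if its Hessian matrices have a common proper invariant subspace.

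\begin{lem}\label{lem:red}
A reducible set of regular polynomial Hamiltonians is imprimitive.
\end{lem}

\pf If $U$ is invariant, so are $U^\perp$ and $U\cap U^\perp$. We may thus assume that $U$ is symplectic or isotropic. Let $H$ be one of the Hamiltonians. We show that $e^{itH}$ normalizes $M_U$.

\medskip
(\emph{i}) \emph{$U$ is symplectic.} Then $L^2$ is a tensor product, $M_U$ is the algebra of the first factor, and $H=H_1\otimes1+1\otimes H_2$ on $\s$. Let $T$ be the unitary on $L^2\otimes L^2$ which exchanges the two copies of the first factor. It preserves $\s(\R^{2n})$, and commutes there with the e.s.a.\ operator $H\otimes1+1\otimes H$. So it commutes with $e^{itH}\otimes e^{itH}$. Conjugation by $e^{itH}$ therefore permutes the slices $({\rm id}\otimes\varphi)(T)$, where $\varphi$ runs over the normal functionals on $B(L^2)$. These slices generate $M_U$.

\medskip
(\emph{ii}) \emph{$U$ is spanned by $q_1,\dots,q_k$.} Then $M_U=L^\infty(\R^k)$ and
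\[H=\tfrac12\sum_{j\le k}(a_jp_j+p_ja_j)+H'.\]
Here the $a_j$ are real polynomials in $q_1,\dots,q_k$, and $H'$ commutes with $q_1,\dots,q_k$. Let $\Phi_t$ be the local flow of $X=\sum a_j\partial_j$, and let $t_+(x)\le\infty$ be its forward lifetime. For a bounded Borel function $g$ on $\R^k$ and $\kappa>0$ put
\[f(x)=\int_0^{t_+(x)}e^{-\kappa t}g(\Phi_tx)\,dt.\]
Then $f$ is bounded, and $Xf=\kappa f-g$ as distributions. Integration by parts gives
\[i\langle H\phi,f\psi\rangle-i\langle\phi,fH\psi\rangle=\langle\phi,(\kappa f-g)\psi\rangle\]
for $\phi,\psi\in\s$. By regularity this extends to the domain of $H$. Solving the resulting differential equation for $e^{itH}fe^{-itH}$ gives
\[\int_0^\infty e^{-\kappa t}e^{itH}ge^{-itH}\,dt=f\in M_U.\]
Take the commutator with any element of $M_U'$. By uniqueness of Laplace transforms, $e^{itH}ge^{-itH}\in M_U$ for $t\ge0$. The same argument applies to $-H$. \qed

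\section{Universal Families of Hamiltonians}\label{sec:end}

\noindent{\it Proof of Theorem \ref{thm:main}.} One direction is Proposition~\ref{prop:nec}. For the other, suppose that $\h$ is not universal. If $\Sigma\ne\{0\}$, it is imprimitive by Proposition~\ref{prop:bdd}. If $\Sigma=\{0\}$, apply Proposition~\ref{prop:tri} to $\g\supset\h$. Lemma~\ref{lem:runge} excludes (C). In case (B), $\h$ is gauge quadratic. In case (A) it is reducible, and so imprimitive by Lemma~\ref{lem:red}. \qed

There is also a test which involves only the symbols, and which needs no regularity.

\begin{thm}\label{thm:test}
Let $\h$ be a set of Hamiltonians which is neither universal nor gauge quadratic. Then there is a proper closed subgroup $\Lambda$ such that, on $\s$,
\begin{equation}\label{eq:diff}
(\alpha_\lambda-1)(\alpha_\mu-1)H=0\qquad(H\in\h,\ \lambda\in\Lambda,\ \mu\in\Lambda^\circ).
\end{equation}
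In particular, $\supp\hat H\subset\Lambda\cup\Lambda^\circ$ for all $H\in\h$.
\end{thm}

\pf The preceding proof shows, without regularity, that $\h$ is imprimitive or is a reducible set of polynomials. In the first case $e^{itH}W(\lambda)e^{-itH}$ commutes with $W(\mu)$. Differentiating at $t=0$, between vectors of $\s$, gives (\ref{eq:diff}). In the second case take for $\Lambda$ the invariant subspace. \qed

\begin{thm}\label{thm:poly}
A set of regular polynomial Hamiltonians is universal if and only if it is not gauge quadratic and its Hessian matrices act irreducibly on $V$. These conditions are sufficient for arbitrary self-adjoint extensions of polynomials.
\end{thm}

\pf Necessity follows from Lemma~\ref{lem:red} and Proposition~\ref{prop:nec}. For sufficiency, we show that (\ref{eq:diff}) implies reducibility. The left side of (\ref{eq:diff}) is polynomial in $(\lambda,\mu)$. So it vanishes on $U_1\times U_2$, where $U_1,U_2\neq\{0\}$ are the linear spans of $\Lambda,\Lambda^\circ$. Hence the Hessian matrices map $U_1$ into $U_2^\perp$. Since $U_1^\perp\subset\Lambda^\circ$, we have $U_2^\perp\subset U_1$. There is a proper subspace lying between $U_2^\perp\ne V$ and $U_1\ne\{0\}$, and any such subspace is invariant. \qed

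A gauge quadratic Hamiltonian has degree at most four, and its quartic part depends only on commuting quadratures. So in most cases irreducibility alone decides the matter. If $\h$ contains all quadratic Hamiltonians and one polynomial of higher degree, then irreducibility holds, and $\h$ is not gauge quadratic because it spans a space of dimension greater than $\dim\A^2$. This recovers the assertion of \cite{LB}. We give three further examples.

\medskip
\noindent\emph{Bose--Hubbard networks.} Let
\[H=\sum_{j,k}h_{jk}a_j^*a_k+\sum_j\chi_ja_j^{*2}a_j^2,\]
with $h$ hermitian and some $\chi_j\ne0$. This operator is regular, since it conserves particle number. It is not gauge quadratic. Let $V_j$ be the span of $q_j,p_j$. The Hessian matrices span the same space as the Hessian matrix of the quadratic term together with the algebras ${\rm sp}(V_j)$ for which $\chi_j\ne0$.

If every $\chi_j\ne0$, an invariant subspace is a sum of planes $V_j$. So $H$ is universal iff the graph of $h$ is connected. If only $\chi_1\ne0$, an invariant subspace or its symplectic complement contains $V_1$. So $H$ is universal iff the first basis vector is cyclic for $h$. Resonances play no role.

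\medskip
\noindent\emph{Periodic and quasiperiodic potentials.} We saw that $p^2+\cos q$ is not universal. However, $H=p^2+\cos q+\cos\sqrt2q$ is. Indeed, (\ref{eq:diff}) would hold separately for the term $p^2$, whose transform is supported at $0$. This forces one of $\Lambda,\Lambda^\circ$, say the latter, to lie in $\R p$. Then $\Lambda$ contains $\R p$, $q$ and $\sqrt2q$, so it is not proper.

\medskip
\noindent\emph{A small Lie algebra.} Let $n=2$, $z=q_1+iq_2$ and $w=p_1-ip_2$. The algebra ${\cal B}$ generated by $z,w$ commutes with ${\cal B}^*$. Take
\[\h=\{{\rm Re}\,w^2,\ {\rm Re}\,z^3\}=\{p_1^2-p_2^2,\ q_1^3-3q_1q_2^2\}.\]
The complex Lie algebra generated by $\h$ and $V$ lies in ${\cal B}+{\cal B}^*$, so it does not even contain $q_1^2+q_2^2$. It does contain every $z^k$, so $\h$ is not gauge quadratic. The Hessian matrices map the $q$-plane and the $p$-plane onto each other, and their products include the rotations of each plane. So they act irreducibly, and $\h$ is universal.

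\medskip
Finally, the theorem also applies when the Hamiltonian cannot be switched off or reversed.

\begin{cor}
Suppose that $H$ has pure point spectrum, and that $H+v$ is e.s.a.\ on $\s$ for all $v\in V$. The propagators of
\[i\dot\psi=(H+v(t))\psi,\qquad v(t)\in V\mbox{ piecewise constant},\]
are dense in $\U$ if and only if $\{H\}$ is neither imprimitive nor gauge quadratic.
\end{cor}

\pf We show that the closure $\Pi$ of the propagators is $K$. Lemma~\ref{lem:tan} gives $\Pi\subset K$. As $\epsilon\downarrow0$, the operators $v-\epsilon H$ converge to $v$ on the core $\s$. So the propagators $e^{i(v-\epsilon H)}$ converge strongly to $W(v)$ \cite[\S VIII.7]{RS}. The closed semigroup $\Pi$ contains $e^{-itH}$ for $t\ge0$, and by almost periodicity for $t<0$ as well. Hence $K\subset\Pi$. \qed

\section{Discussion}

Theorem~\ref{thm:main} settles which regular Hamiltonians are universal with linear drives, and Theorem~\ref{thm:poly} makes the answer explicit for polynomials. The alternatives resemble those in Cartan's classification of transitive pseudogroups \cite{SS}: an invariant foliation, a group of affine type, or one of a few very large groups. There are two differences. Foliations must be supplemented by lattices. And the holomorphic case, which survives at the level of Lie algebras, disappears in the strong closure because of Runge's theorem.

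Regularity entered the proof of Theorem~\ref{thm:main} only through Lemma~\ref{lem:red}. For a reducible polynomial which is not e.s.a., we have not determined which self-adjoint extensions are universal. Our arguments also give no bound on the time or drive strength needed to approximate a given unitary. It would be interesting to obtain such bounds, and to extend the classification to oscillators coupled to qubits and to networks in which only some modes are driven.

\end{document}
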